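\documentclass[aps,prl,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\eF}{\varepsilon_F}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\hq}{\hat{\mathbf{q}}}

\begin{document}

\title{Monotonic Growth and Momentum Dependence of the Mediated Interaction between Fermi Polarons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical fermionic polarons interact through the Fermi sea that dresses them. Recent quantum Monte Carlo calculations [arXiv:2610.37654] find this Landau interaction positive up to resonance, where experiment shows a downturn. Our main result is that the polaronic ground state admits no downturn of any size. For zero-range interactions, and at every mass ratio for which the polaron liquid exists, the Landau interaction increases strictly from weak attraction to resonance. We bound its growth from below, enclose it between two expressions that contain only single-polaron energies and coincide at resonance, and give a positive lower bound in closed form. The proof involves no nodal constraint and no truncation in particle-hole pairs. In addition, we derive the Landau function of moving polarons through second order in their momenta, at arbitrary coupling and resonance range. Single-polaron properties fix all of it except one number, the $p$-wave scattering volume of two polarons. This determines the leading temperature dependence of the interaction in a nondegenerate impurity gas.
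\end{abstract}

\maketitle

\textit{Introduction--} In Landau's theory of Fermi liquids, one function describes how the energy of a quasiparticle responds to the presence of the others~\cite{Landau,BaymPethick}. Its value at strong coupling is usually taken from experiment or simulation. Dilute mixtures are a partial exception. As Bardeen, Baym, and Pines showed for $^3$He in $^4$He, thermodynamics and Galilean invariance then tie part of the interaction to properties of a single impurity~\cite{BBP}.

Fermi polarons in ultracold gases allow such relations to be tested at tunable coupling~\cite{Review}. Baroni \textit{et al.} measured the interaction between $^{40}$K polarons in a $^6$Li bath and found a repulsion that turns down and changes sign near resonance~\cite{Baroni}. Pessoa, Vitiello, and Pe\~na Ardila then used fixed-node quantum Monte Carlo (QMC) at this mass ratio and found the zero-temperature interaction positive at the couplings they simulated~\cite{Pessoa}. Analytically, the interaction at vanishing momenta is known to be proportional to the square of the number of atoms in the dressing cloud~\cite{MoraChevy,YZP,YuPethick}, and its dependence on the constraint imposed on the bath is known exactly~\cite{Levinsen}. This settles the sign but not the trend, since a square can still fall or vanish. For mobile impurities the trend has been obtained from approximate calculations~\cite{MoraChevy,MassignanBruun}. The momentum dependence is known at lowest order in the coupling and in ladder or single-pair approximations~\cite{YuPethick,Giraud,Baroni}.

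In this work, we obtain both without such approximations. Our main result is that the zero-range Landau interaction is \textit{strictly increasing} along the whole attractive side, up to and including resonance. It comes with two-sided bounds in terms of the polaron energy. We then carry the exact zero-momentum relation to second order in the momenta, which gives its leading correction for thermal impurities. The first result is proved from the variational principle and the zero-momentum relation. The second is derived within Fermi-liquid theory, to all orders in the interaction, and the size of its remainder is established by power counting.\\

\textit{System--} We consider fermionic impurities ($d$, mass $m_\downarrow$) in an ideal Fermi gas ($c$, mass $m_\uparrow$) of density $n_\uparrow=k_F^3/6\pi^2$ and Fermi energy $\eF$. With $\hbar=k_B=1$ and volume $\Omega$,
\begin{equation}
\mathcal H=\sum_\bk \frac{k^2}{2m_\uparrow}c^\dagger_\bk c_\bk+\sum_\bp\frac{p^2}{2m_\downarrow}d^\dagger_\bp d_\bp+\frac{g}{\Omega}\sum_\bK A^\dagger_\bK A_\bK ,
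\label{eq:H}
\end{equation}
where $A_\bK=\sum_{k<\Lambda}d_{\bK-\bk}c_\bk$. The bare coupling is related to $X=-1/(k_Fa)$, with $a$ the scattering length, by
\begin{equation}
g=-\frac{2\pi}{m_r\,(k_FX+2\Lambda/\pi)} ,
\label{eq:g}
\end{equation}
where $m_r$ is the reduced mass. The zero-range limit is $\Lambda\to\infty$, and the attractive side is $X\ge0$.

Our premises are those under which the Landau interaction is defined and simulated~\cite{MoraChevy,Pessoa}. The zero-range and thermodynamic limits exist, the ground state of one impurity is a polaron, and dilute polarons form a normal Fermi liquid. This excludes mass ratios with an Efimov effect or with a molecular, trimer, or bipolaron ground state. The exponentially weak $p$-wave pairing instability~\cite{Bulgac} is ignored.\\

\textit{Landau quasiparticle interaction--} At fixed bath density, the energy density of the polarons is
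\begin{equation}
\mathcal E=\int_\bp\varepsilon_\bp\, n_{\bp\downarrow}+\frac12\int_\bp\int_{\bp'}f_{\bp\bp'}\,n_{\bp\downarrow}n_{\bp'\downarrow}+\cdots ,
\end{equation}
where $\int_\bp=\int d^3p/(2\pi)^3$ and $\varepsilon_\bp\simeq\varepsilon^0_\downarrow+p^2/2m^*$. We write $\bar f$ for the average of $f_{\bp\bp'}$ over the impurity distribution, and $F=\bar f n_\uparrow/\eF$. In the ground state at vanishing concentration $\mathcal C=n_\downarrow/n_\uparrow$, this coefficient equals~\cite{MoraChevy,YZP}
\begin{equation}
F_0=\frac23\,\Delta N^2,\qquad \Delta N=-\frac{\partial\varepsilon^0_\downarrow}{\partial\eF}\bigg|_a .
\label{eq:F0}
\end{equation}
It is the quantity that Ref.~\cite{Pessoa} estimates from a fit at finite $\mathcal C$. For zero-range interactions we may write $\varepsilon^0_\downarrow=-\eF B(X)$. Since $X\propto\eF^{-1/2}$,
\begin{equation}
\Delta N(X)=B(X)-\tfrac12XB'(X),
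\label{eq:DN}
\end{equation}
which is the known relation between the dressing cloud, the energy, and the contact~\cite{Massignan2012,Scazza}.\\

\textit{Mediated Interaction--} Our central result consists of two inequalities. For all $0\le X_1<X_2$,
\begin{equation}
F_0(X_1)-F_0(X_2)\ \ge\ \tfrac13\left[B(X_1)^2-B(X_2)^2\right]>0 ,
\label{eq:mono}
\end{equation}
and for all $X\ge0$,
\begin{equation}
\tfrac16\left[3B(X)-B(2X)\right]^2\le F_0(X)\le\tfrac23B(X/2)^2 .
\label{eq:sandwich}
\end{equation}

To prove them, we use the concavity of the ground-state energy in $1/a$~\cite{WernerCastin}, which can be seen directly from Eq.~(\ref{eq:H}). The operator multiplying $g$ is nonnegative, and $g$ is a concave, increasing function of $X$. The expectation value of $\mathcal H$ in any fixed state is therefore concave and nondecreasing in $X$. Both properties survive minimization over states, subtraction of the energy of the bath, and the limits $\Omega,\Lambda\to\infty$. Hence $B$ is convex and nonincreasing.

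Next, $B$ is positive by Eq.~(\ref{eq:b}) below, and it tends to zero in the weak-coupling limit $X\to\infty$. A convex, nonincreasing function that takes the same value at two points is constant from there on. Thus $B$ is strictly decreasing.

Let $B_i$ and $B_i'$ denote the value and slope at $X_i$ (either one-sided slope may be used). Convexity gives $B_1'\le B_2'$ and $(X_2-X_1)B_2'\ge B_2-B_1$. Because $X_1\ge0$, Eq.~(\ref{eq:DN}) yields
\begin{align}
\Delta N_1-\Delta N_2&=B_1-B_2+\tfrac12(X_2B_2'-X_1B_1')\nonumber\\
&\ge B_1-B_2+\tfrac12(X_2-X_1)B_2'\nonumber\\
&\ge\tfrac12(B_1-B_2)>0 .
\end{align}
Also $\Delta N_i\ge B_i>0$, since $B_i'\le0$. Multiplying by $\frac23(\Delta N_1+\Delta N_2)\ge\frac23(B_1+B_2)$ proves Eq.~(\ref{eq:mono}).

Finally, $B$ lies above its tangent at $X$. Evaluating the tangent at $X/2$ gives $B(X/2)\ge\Delta N(X)$. Evaluating it at $2X$ gives $-XB'(X)\ge B(X)-B(2X)$. Therefore
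\begin{equation}
B(X)\le\tfrac12\left[3B(X)-B(2X)\right]\le\Delta N(X)\le B(X/2),
\label{eq:DNbounds}
\end{equation}
and squaring proves Eq.~(\ref{eq:sandwich}).

Equation~(\ref{eq:mono}) strengthens the conclusion of Ref.~\cite{Pessoa}. It excludes a dip or a plateau as well as a change of sign, and it covers every $X\ge0$ and every admissible mass ratio. The two sides of Eq.~(\ref{eq:sandwich}) agree through first order in $X$, so the bounds are tightest where the coupling is strongest. They also provide a test of any many-impurity calculation against one-impurity energies.

The restriction to $X\ge0$ matters. For $X<0$ the curvature of $B$ enters the slope of $\Delta N$ with the opposite sign, and a variational calculation for equal masses does show a maximum near $X=-0.5$~\cite{MoraChevy}.\\

\textit{Single Polaron Energy--} Any variational estimate of $\varepsilon^0_\downarrow$ now gives a lower bound on the interaction. With $\rho=m_r/m_\uparrow$, a restricted form of Chevy's trial state~\cite{Chevy} yields (End Matter I)
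\begin{equation}
B(X)\ge b(X)=\frac{\sqrt{w^2+4/3}-w}{2\rho},
\label{eq:b}
\end{equation}
where $w=(8-6\rho)/5+\pi X/2$. Together with Eq.~(\ref{eq:DNbounds}),
\begin{equation}
0<\tfrac23\,b(X)^2\le F_0(X)\le F_0(0)=\tfrac23B(0)^2 .
\label{eq:explicit}
\end{equation}
For $m_\downarrow/m_\uparrow=6.8$, the value used in Ref.~\cite{Pessoa}, this gives $F_0>0.115$, $0.040$, and $0.018$ at $X=0$, $0.5$, and $1$.

The static impurity illustrates the accuracy of Eq.~(\ref{eq:DNbounds}). There $\pi B=(1+X^2)\,\mathrm{arccot}\,X-X$~\cite{Combescot}, so that $\pi\Delta N=\mathrm{arccot}\,X$. At $X=1/2$ the bounds read $0.331\le\Delta N\le0.369$, and the exact value is $0.352$.\\

\textit{Momentum-resolved Mediated Interaction--} The impurities in the experiment are thermal, and the resonance has a finite range~\cite{Baroni}. We therefore turn to moving polarons and allow any short-range interaction that is Galilean and rotationally invariant. The single-polaron input consists of $\Delta N$ and
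\begin{equation}
u=\frac{m_\uparrow}{m^*},\qquad \eta=1-\frac{m_\downarrow}{m^*},\qquad \zeta=\frac{\partial\ln m^*}{\partial\ln\eF},
\end{equation}
with the derivative taken at fixed interaction potential. Let $\bq=\bp-\bp'$ and $\bP=(\bp+\bp')/2$, and let $N_F=3n_\uparrow/2\eF$ be the density of states of the bath. For $p,p'\lesssim\lambda k_F$ and $T\lesssim\lambda^2k_F^2/m^*$, with $\lambda\ll1$, we find (End Matter II and III)
\begin{align}
N_Ff_{\bp\bp'}={}&\Delta N^2+u\zeta\Delta N\,\frac{p^2+p'^2}{k_F^2}+3\eta^2\,\frac{\bp\cdot\bp'}{k_F^2}\nonumber\\
&-u\Delta N\,(u\Delta N+6\eta)\,\frac{(\bP\cdot\hq)^2}{k_F^2}\nonumber\\
&+\frac{3u}{\pi}\,k_Fv_p\,q^2+\tilde O(\lambda^3).
\label{eq:f}
\end{align}
Here $\tilde O$ allows for powers of $\ln\lambda$. The only two-polaron parameter is $v_p$, the $p$-wave scattering volume at zero total momentum, which we take to be finite.

The first line describes the compression of the bath and the overlap of the two backflows. The second line is the effect of retardation. It depends on the direction of $\bq$ even as $q\to0$, so no instantaneous short-range potential can reproduce it. The use of Galilean invariance to fix such terms follows Ref.~\cite{BBP}. The host there responds through sound, whereas here it responds through the particle-hole continuum.

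For an isotropic distribution with mean kinetic energy $E_{\rm kin}=\langle p^2\rangle/2m^*$, the average of Eq.~(\ref{eq:f}) is
\begin{align}
F=F_0+\frac{2E_{\rm kin}}{3\eF}\Big[&2\zeta\Delta N+\frac6\pi k_F^3v_p\nonumber\\
&-\kappa\,\Delta N(u\Delta N+6\eta)\Big]+\tilde O(\lambda^3).
\label{eq:Fbar}
\end{align}
The shape of the distribution enters only through $\kappa$:
\begin{itemize}
\item A thermal gas has $\kappa=1/6$ and $E_{\rm kin}=3T/2$.
\item Impurities injected from a noninteracting thermal state, with their momenta unchanged, have $\kappa=1/6$ and $E_{\rm kin}=3m_\downarrow T/2m^*$.
\item A Fermi sphere has $\kappa=1/12$ and $E_{\rm kin}=\frac35u\,\eF\,\mathcal C^{2/3}$.
\end{itemize}
The same $v_p$ thus governs the degenerate gas of the simulations and a sufficiently cold nondegenerate gas.

At a zero-range resonance, scale invariance gives $\zeta=0$ and $\Delta N=B(0)\equiv B_0$. For a thermal gas,
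\begin{equation}
F\simeq\frac23B_0^2+\frac{T}{T_F}\left[\frac6\pi k_F^3v_p-B_0\Big(\eta+\frac{uB_0}{6}\Big)\right].
\label{eq:unitary}
\end{equation}
For $m^*\ge m_\downarrow$, retardation therefore weakens the repulsion. It does so by a relative amount $(T/T_F)(u/4+3\eta/2B_0)$, which is small for heavy impurities with a weakly renormalized mass. A large thermal reduction at this order requires $p$-wave attraction between the polarons.

We have checked Eq.~(\ref{eq:f}) in two ways. At lowest order in $a$, $f_{\bp\bp'}$ is proportional to the real part of the Lindhard function~\cite{YuPethick,Baroni}, so that
\begin{equation}
N_Ff_{\bp\bp'}\simeq\Delta N^2\left[1-\frac{q^2}{12k_F^2}-\frac{u^2(\bP\cdot\hq)^2}{k_F^2}\right].
\end{equation}
This has the form of Eq.~(\ref{eq:f}), with $k_F^3v_p=-\pi\Delta N^2/36u$. Near a narrow resonance, the terms containing $\eta$ and $\zeta$ appear already at leading order. A direct fourth-order calculation reproduces all of them (End Matter IV).\\

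\textit{Conclusions--} We have shown that the ground-state Landau interaction between zero-range Fermi polarons grows strictly up to resonance, and we have bounded it on both sides by single-polaron energies. We have also derived its leading dependence on momenta and temperature at arbitrary coupling and range, in terms of one additional parameter.

These results do not explain the measured downturn. The monotonicity proof relies on the zero-range limit, and we have not computed $v_p$ at strong coupling. Moreover, the experiment at $T/T_F\approx0.25$ has $\langle p^2\rangle\approx2.5\,k_F^2$, outside the range of Eq.~(\ref{eq:Fbar}), and it may contain the thermal molecules proposed in Ref.~\cite{Baroni}. In a colder gas, or with lighter impurities, the slope of $F$ with temperature would measure $v_p$ directly.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

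\section*{End Matter}

\subsection*{I. Trial wave function}

We take Chevy's state with an amplitude that does not depend on the hole momentum,
\begin{equation}
|\Psi\rangle=\Big(d^\dagger_0+\frac1\Omega\sum_{\bk,\bq}\phi_k\,d^\dagger_{\bq-\bk}c^\dagger_\bk c_\bq\Big)|\mathrm{FS}\rangle ,
\end{equation}
where $q<k_F<k<\Lambda$. In $A_\bK|\Psi\rangle$, the terms with two holes cancel by antisymmetry, and each one-hole term has amplitude $1+\int_\bk\phi_k$ up to a sign. Averaging the kinetic energy over $\bq$, we obtain for any real $b$
\begin{align}
R&\equiv\langle\Psi|\mathcal H-E_{\rm FS}+b\eF|\Psi\rangle\nonumber\\
&=b\eF+n_\uparrow\int_\bk\phi_k^2\Big(\frac{k^2}{2m_r}+\Delta\Big)+gn_\uparrow\Big(1+\int_\bk\phi_k\Big)^2 ,
\end{align}
with $\Delta=\eF[b-\frac35(1-m_\uparrow/m_\downarrow)]$. If $R\le0$, then $B\ge b$.

Choose $\phi_k=-2m_r\alpha/k^2$, and define $L=m_r(\Lambda-k_F)/\pi^2$ and $W=m_rk_F(1+\pi X/2)/\pi^2$. Then $1/g=-(L+W)$ and $\int_\bk\phi_k=-\alpha L$. As $\Lambda\to\infty$,
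\begin{equation}
\alpha^2L-\frac{(1-\alpha L)^2}{L+W}\to2\alpha+\alpha^2W,\qquad \int_\bk\phi_k^2\to\frac{2m_r^2\alpha^2}{\pi^2k_F}.
\end{equation}
Using $\rho(1-m_\uparrow/m_\downarrow)=2\rho-1$, this gives
\begin{equation}
R=b\eF+n_\uparrow\Big[2\alpha+\alpha^2\,\frac{m_rk_F}{\pi^2}(w+\rho b)\Big].
\end{equation}
For $X\ge0$ we have $w>0$, and the minimum over $\alpha$ at $b>0$ is $\eF\{b-1/[3\rho(w+\rho b)]\}$. It vanishes at the value of $b$ in Eq.~(\ref{eq:b}).

\subsection*{II. Low-energy vertices and power counting}

We eliminate the impurity states above a small momentum cutoff. As usual in Fermi-liquid theory, this leaves a polaron field whose vertices, with itself and with the bath, are analytic at small momenta and frequencies. Their strengths are arbitrary. We use the exact $\varepsilon^0_\downarrow$ and $m^*$ and absorb the residue into the field. Integrating out the bath then produces closed loops attached to $j$ polaron bilinears.

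\textbf{Vertices:} Let momenta be of order $\lambda$, and frequencies and $T$ of order $\lambda^2$. There are three kinds of interaction.

(a) \textit{Local two-polaron vertices.} They must be odd under exchange of the incoming lines and of the outgoing lines. The constant term therefore vanishes, and the only term of order $\lambda^2$ is proportional to $(\bp_1-\bp_2)\cdot(\bp_3-\bp_4)$. We normalize it so that its forward value is $6\pi v_pq^2/m^*$, which corresponds to a phase shift $\delta_1\simeq-v_p(q/2)^3$.

(b) \textit{The loop with two legs.} Let $h$ and $h'$ be the polaron--bath vertices at its ends, $n_\pm$ the bath occupations at $\bk\pm\bq/2$, and $x=\bk\cdot\bq/m_\uparrow$. The loop is
\begin{equation}
\int_\bk\frac{n_--n_+}{\omega-x}\,hh'=\int_\bk\frac{n_--n_+}{x}\Big[-1+\frac{\omega}{\omega-x}\Big]hh' .
\label{eq:bubble}
\end{equation}
The first term is analytic for $q<2k_F$ and belongs to (a). In the second, $(n_--n_+)/x$ equals $\delta(k^2/2m_\uparrow-\eF)$ up to terms of relative order $\lambda^2$. This leaves the retarded interaction
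\begin{equation}
V_{\rm ret}=N_F\Big\langle hh'\frac{s}{s-z}\Big\rangle,\qquad s=\frac{\omega}{v_Fq},\quad z=\hk\cdot\hq ,
\label{eq:Vret}
\end{equation}
where $\langle\cdots\rangle$ averages over the Fermi surface and $v_F=k_F/m_\uparrow$. Since $s=O(\lambda)$, we have $V_{\rm ret}=O(\lambda)$.

(c) \textit{Loops with $j\ge3$ legs.} When the imaginary loop frequency exceeds all external frequencies, the poles of all propagators lie on one side of the real energy axis. The radial integral can then be deformed away from the Fermi surface, so this part is local. The remaining frequency window has width $\lambda^2$. Within it, we use the energies of three propagators as integration variables. The Jacobian is proportional to $1/|\bq_1\times\bq_2|\sim\lambda^{-2}$, where $\bq_{1,2}$ are the momenta entering between them. These three integrals give at most logarithms, and each further propagator is at most of order $\lambda^{-2}$. The loop is thus $\tilde O(\lambda^{6-2j})$.

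\textbf{Slow frequencies:} Consider a two-polaron diagram with $V$ vertices, where vertex $i$ has $j_i$ bilinears and size $\lambda^{d_i}$. It has $I=\sum_ij_i-2$ polaron propagators of order $\lambda^{-2}$ and $I-V+1$ loop integrals of order $\lambda^5$. Its order is therefore
\begin{equation}
\lambda^{-1+\sum_i\sigma_i},\qquad \sigma_i=3j_i+d_i-5 .
\end{equation}
The retarded vertex has $\sigma=2$ and the $p$-wave vertex has $\sigma=3$. All vertices with $j\ge3$ have $\sigma\ge4$. Corrections to the parabolic dispersion have $\sigma\ge2$ and must accompany another vertex. Hence only a single $V_{\rm ret}$ or a single $p$-wave vertex contributes through order $\lambda^2$.

Vertices that create several bath pairs arise by shrinking a polaron propagator to a point, which raises the order. Pairs of large momenta can only be created at least two at a time, with a spectral weight $O(\omega^3)$. Ultraviolet divergences renormalize the local vertices. At finite density, closed polaron loops obey the same counting when the impurity Fermi momentum is $O(\lambda)$.

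\textbf{Fast frequencies:} Internal frequencies of order $v_Fq\sim\lambda$ must be counted separately~\cite{Beneke}. In this region a polaron propagator is $1/\omega\sim\lambda^{-1}$, a loop integral is of order $\lambda^4$, and a bath loop is of order $\lambda^{2-j}$. A diagram then has order $\lambda^{-2+\sum_i(2j_i-2)}$. Fast loops first appear at order $\lambda^2$, through two bath loops with two legs each or one with three legs.

At this order recoil is neglected and $h$ is a constant. Each polaron is then a static source with a conserved particle number. The sum over the orderings of the legs along its line is proportional to a delta function of the frequency of each leg; for two legs, $1/(\omega+i0)+1/(-\omega+i0)=-2\pi i\delta(\omega)$. This sum vanishes at fast frequencies, so the first surviving terms are $\tilde O(\lambda^3)$.

Finally, momenta of order $\lambda^2$ enhance $V_{\rm ret}$ by $1/\lambda$ but occupy a fraction $\lambda^3$ of phase space, so they are negligible. The same counting shows that loop corrections to $h$ are $\tilde O(\lambda^2)$. Thermal occupation factors do not change any of these powers.

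\subsection*{III. Landau function}

\textbf{Polaron--bath vertex:} Let $h(\hk,\bp)$ be the exact Landau function between a polaron and a bath atom on the Fermi surface, so that $\delta\varepsilon_\bp=\int_\bk h\,\delta n_{\bk\uparrow}$. A change of $\eF$ fixes its angular average:
\begin{equation}
-N_F\langle h\rangle=-\frac{\partial\varepsilon_\bp}{\partial\eF}=\Delta N+u\zeta\frac{p^2}{k_F^2}+\tilde O(\lambda^4).
\label{eq:ward0}
\end{equation}
Now let the bath move with a small velocity $\mathbf v$, so that $\delta n_{\bk\uparrow}=\delta(k^2/2m_\uparrow-\eF)\,\bk\cdot\mathbf v$. By Galilean invariance the polaron energy becomes $\varepsilon_{\bp-m_\downarrow\mathbf v}+\bp\cdot\mathbf v$, which is a shift of $\eta\,\bp\cdot\mathbf v$ at small $p$. This fixes the first harmonic. By Sec.~II, the higher harmonics are $\tilde O(\lambda^2)$, and hence
\begin{equation}
N_Fh(\hk,\bp)=-\Delta N+3\eta\,\frac{\hk\cdot\bp}{k_F}+\tilde O(\lambda^2).
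\label{eq:ward1}
\end{equation}

\textbf{Direct term:} The Landau function is the on-shell vertex in the limit where the direct momentum transfer vanishes before the energy transfer. The forward scattering amplitude $\Gamma$ is the opposite limit. The two differ by insertions of particle-hole pairs at the Fermi surface~\cite{Landau,BaymPethick}. At vanishing impurity density the bath is ideal, so only one pair can be inserted:
\begin{equation}
f_{\bp\bp'}=\mathrm{Re}\,\Gamma_{\bp\bp'}+N_F\langle h(\hk,\bp)h(\hk,\bp')\rangle .
\label{eq:landau}
\end{equation}
Different harmonics do not mix in this average. Equations~(\ref{eq:ward0}) and (\ref{eq:ward1}) therefore determine it up to $\tilde O(\lambda^3)$, and they give the first line of Eq.~(\ref{eq:f}).

\textbf{Exchange term:} By Sec.~II, $\Gamma$ is the sum of the $p$-wave vertex and the antisymmetrized $V_{\rm ret}$. In the direct channel $s=0$, and $V_{\rm ret}$ vanishes. In the exchange channel the transfer is $\bq$, with $\omega=\bP\cdot\bq/m^*$, and both vertices carry the mean polaron momentum $\bP$. Thus $s=u\,\bP\cdot\hq/k_F$ and
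\begin{equation}
\Gamma_{\bp\bp'}=\frac{6\pi v_p}{m^*}q^2-N_F\Big\langle h(\hk,\bP)^2\frac{s}{s-z}\Big\rangle+\tilde O(\lambda^3).
\label{eq:Gamma}
\end{equation}
The $\tilde O(\lambda^2)$ corrections to $h$ drop out here because they multiply a term of order $\lambda$. The required angular integrals are
\begin{align}
\mathrm{Re}\Big\langle\frac{s}{s-z}\Big\rangle&=\frac s2\ln\left|\frac{1+s}{1-s}\right|=s^2+O(s^4),\\
\mathrm{Re}\Big\langle\frac{zs}{s-z}\Big\rangle&=-s+O(s^3).
\end{align}
Inserting $(N_Fh)^2\simeq\Delta N^2-6\eta\Delta N\,\hk\cdot\bP/k_F$, we find
\begin{equation}
\mathrm{Re}\Big\langle(N_Fh)^2\frac{s}{s-z}\Big\rangle\simeq\Delta N^2s^2+6\eta\Delta N\,s\,\frac{\bP\cdot\hq}{k_F}.
\end{equation}
With $N_F=m_\uparrow k_F/2\pi^2$, Eq.~(\ref{eq:Gamma}) gives the last two lines of Eq.~(\ref{eq:f}). For a collision at zero total momentum no energy is transferred in either channel. The $p$-wave vertex is then the whole amplitude at this order, which identifies $v_p$ with the physical scattering volume.

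\textbf{Averages:} For an isotropic distribution, $\langle\bp\cdot\bp'\rangle=0$ and $\langle q^2\rangle=2\langle p^2\rangle$. Equation~(\ref{eq:Fbar}) follows, with $\kappa=\langle(\bP\cdot\hq)^2\rangle/\langle p^2\rangle$. For a Gaussian distribution, $\bP$ and $\bq$ are independent and $\langle P^2\rangle=\langle p^2\rangle/2$, so $\kappa=1/6$. For a Fermi sphere of unit radius, $\bP$ fills the overlap of two unit spheres centered at $\pm\bq/2$. With $y=\bP\cdot\hq$,
\begin{equation}
\langle y^2\rangle=\frac92\int_0^2\!q^2dq\int_0^{1-q/2}\!y^2\Big[1-\big(y+\tfrac q2\big)^2\Big]dy=\frac1{20}.
\end{equation}
Since $\langle p^2\rangle=3/5$, this gives $\kappa=1/12$.

\subsection*{IV. Narrow resonance}

The following check uses neither the power counting nor Eq.~(\ref{eq:landau}). We replace the contact interaction by $\gamma\,\Omega^{-1/2}\sum_{\bk,\bp}(a^\dagger_{\bk+\bp}c_\bk d_\bp+\mathrm{H.c.})$, where $a^\dagger$ creates a closed-channel molecule with detuning $\nu>\eF$. For a narrow resonance, perturbation theory in $\gamma$ is controlled~\cite{Gurarie}. The energy denominator for forming a molecule is
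\begin{equation}
D_{\bk\bp}=\frac{m_r}{2}\Big(\frac{\bk}{m_\uparrow}-\frac{\bp}{m_\downarrow}\Big)^2-\nu .
\end{equation}
At second order, $\varepsilon_\bp=p^2/2m_\downarrow+\int_\bk n_\bk t_{\bk\bp}$, where $t_{\bk\bp}=\gamma^2/D_{\bk\bp}$ and $n_\bk$ is the bath occupation. Since $t$ depends only on $\bk-(m_\uparrow/m_\downarrow)\bp$, an integration by parts gives $\eta=-(m_\uparrow k_F/3m_\downarrow)N_F\,\partial_kt$ at $k=k_F$ and $p=0$. Hence $h=t$ satisfies Eqs.~(\ref{eq:ward0}) and (\ref{eq:ward1}).

At fourth order, three terms are bilinear in the impurity occupations. They arise from Pauli blocking of the decay of a virtual molecule, from Bose enhancement of two molecules with equal momenta, and from two impurities competing for one bath atom. Let $\bk'=\bk+\bq$, $D=D_{\bk\bp}$, $D'=D_{\bk'\bp'}$, $n=n_\bk$, and $n'=n_{\bk'}$. In the order listed, and with principal values understood,
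\begin{align}
\frac{f_{\bp\bp'}}{\gamma^4}={}&\int_\bk\Big[-\frac{n(1-n')}{D^2(D-D')}+\frac{nn'}{D^2D'}-\frac{n}{D^2D_{\bk\bp'}}\Big]\nonumber\\
&+(\bp\leftrightarrow\bp').
\end{align}
The terms containing $nn'$ cancel after symmetrization. The rest can be rearranged as
\begin{align}
\frac{f_{\bp\bp'}}{\gamma^4}={}&\int_\bk\frac{n-n'}{DD'(D'-D)}\nonumber\\
&+\Big[\int_\bk\frac{n}{D^2}\Big(\frac1{D'}-\frac1{D_{\bk\bp'}}\Big)+(\bp\leftrightarrow\bp')\Big].
\label{eq:narrow}
\end{align}

In the first integral, $D'-D=x-\omega$, with $\omega=\bP\cdot\bq/m_\downarrow$ and $x$ evaluated at the mean of $\bk$ and $\bk'$. This integral is therefore minus the loop (\ref{eq:bubble}), with $hh'=\gamma^4/DD'$. Its retarded part is the second term of Eq.~(\ref{eq:Gamma}).

Its static part and the second line of Eq.~(\ref{eq:narrow}) add up to a smooth, symmetric, rotationally invariant function of $\bp$ and $\bp'$. At $\bp=\bp'$ this function equals $N_F\langle t_{\bk\bp}^2\rangle$. Through second order in the momenta, it can then differ from $N_F\langle t_{\bk\bp}t_{\bk\bp'}\rangle$ only by a multiple of $q^2$. This reproduces Eqs.~(\ref{eq:landau}) and (\ref{eq:Gamma}), and hence Eq.~(\ref{eq:f}). The coefficients $\Delta N^2$, $\zeta\Delta N$, $\eta\Delta N$, and $\eta^2$ are all of order $\gamma^4$, so each of them is tested.

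\end{document}
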